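# PREHOMOGENEOUS VECTOR SPACES AND EFFECTIVE DENSITY

Claude

*Autonomous unpublished manuscript*

## Contents

Introduction
§1 The covariants
§2 Almost rational points
§3 Horospherical subgroups
§4 The orbit in six variables
§5 The choice of a hyperplane
§6 Effective analogues of the Oppenheim conjecture

## Introduction

We study the values, at integral bases, of a real form $x$ in one of the prehomogeneous vector spaces

(1) alternating trilinear forms on $\mathbb R^N$, $N=6$,
(2) alternating trilinear forms on $\mathbb R^N$, $N=7$,
(3) alternating bilinear forms on $\mathbb R^N$, $N=2n\ge4$.

We attach a matrix $p_x$ to $x$. It is the traceless matrix $S_x$ of (1.1) in case (1), the symmetric matrix $Q_x$ of (1.5) in case (2), and the skew-symmetric matrix of $x$ in case (3). We assume that $x$ is semi-stable, which means that $p_x$ is invertible. We also assume that the stabilizer of $x$ has positive real rank. This is a restriction only in case (2), where it says that $Q_x$ is indefinite.

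Put $\Gamma_m=\mathrm{SL}(m,\mathbb Z)$. Write $x^g$ for the pull-back of $x$ by a matrix $g$, and $\operatorname{res}$ for restriction to the span $\mathbb R^{N-1}$ of the first $N-1$ coordinate vectors. If $\gamma\in\Gamma_N$ has columns $u_1,\dots,u_N$, the coefficients of $\operatorname{res}x^\gamma$ are the values $x(u_i,u_j,u_k)$, or $x(u_i,u_j)$, with indices at most $N-1$.

Witte, Yukie and Zierau [15, Theorem (6.15)] deduced from Ratner's theorem that the forms $\operatorname{res}x^\gamma$ are dense when $x$ is "sufficiently irrational". In cases (2), (3) this means that $p_x$ is not a multiple of a rational matrix. In case (1) it requires in addition that no eigenspace of $S_x$ be rational. Their proof gives no bound on $\gamma$.

We find the exact condition for density, and we bound the size of $\gamma$ from above and below. All norms are Euclidean. Let $\rho_x(R)$ be the infimum of the numbers $T$ with the following property: for every alternating form $y$ on $\mathbb R^{N-1}$ of the same degree as $x$, with $|y|\le R$, there is $\gamma\in\Gamma_N$ such that
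$$|\gamma|\le T,\qquad |\operatorname{res}x^\gamma-y|\le 1/R .$$
We measure the irrationality of $p_x$ by
$$\Phi_x(R)=\max_{0<|q|\le R}\operatorname{dist}(q,\mathbb Rp_x)^{-1},$$
where $q$ runs over the integral traceless, symmetric, or skew-symmetric matrices respectively. Both functions may be infinite, and we put $\Phi_x(\infty)=\infty$. Our main result compares them.

**Theorem (6.4)** *There is a constant $A$, depending only on $N$, such that for all $R\ge R_0(x)$,*
$$\Phi_x(R^{1/A})^{1/A}\le\rho_x(R)\le
\begin{cases}\Phi_x(R^A)^A&\text{in cases (1), (3)},\\ \Phi_x\big(\Phi_x(R^A)^A\big)^A&\text{in case (2)}.\end{cases}$$

We call $p_x$ *Diophantine* if $\Phi_x(R)$ is bounded by a power of $R$ for large $R$.

**Corollary (6.5)** (1) *The forms $\operatorname{res}x^\gamma$, $\gamma\in\Gamma_N$, are dense if and only if $p_x$ is not a multiple of a rational matrix.*

(2) *The function $\rho_x(R)$ is bounded by a power of $R$ for large $R$ if and only if $p_x$ is Diophantine. This holds whenever $x$ has algebraic coefficients and satisfies the condition in* (1).

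In case (1), the corollary applies to forms that are not covered by [15] and whose stabilizers do not have a dense orbit (Remark (6.6)). On the way we prove a density theorem with polynomial rate for orbits of $\mathrm{SL}(3,\mathbb R)\times\mathrm{SL}(3,\mathbb R)$ and $\mathrm{SL}(3,\mathbb C)$ in $\mathrm{SL}(6,\mathbb R)/\Gamma_6$ (Theorem (4.3)).

Polynomially effective cases of Ratner's theorems were obtained by Lindenstrauss and Mohammadi [10] and by Lindenstrauss, Mohammadi, Wang and Yang [11]. The result closest to ours is due to Lin [9]. He treats semisimple subgroups whose Lie algebra has an irreducible invariant complement. This includes $\mathrm{Sp}(2n)\subset\mathrm{SL}(2n)$, so the credit for a polynomial upper bound in case (3) belongs to [9], and we only give another proof. His hypothesis fails in the trilinear cases. There the complexified complement has constituents of dimensions $9,9,1$ in case (1) and $7,27$ in case (2), and there are intermediate groups [15, §3]. We know of no earlier rate for an individual form in these two cases. Results for almost every form, in related problems, are in [4] and [6].

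We do not use Ratner's theorem or its effective versions. The restriction of $x$ to a suitable rational subspace has a stabilizer that contains a horospherical subgroup. In §3 we handle such groups by Margulis' thickening argument and quantitative non-divergence. This combination is standard; see [7], [12]. In §4 we add Fourier analysis on a torus fiber, an idea familiar from [14]. In case (2) we also need many small values of a quadratic polynomial, and in §5 we get them by the method of Götze [5] and Buterus, Götze, Hille and Margulis [3]. Each step can be obstructed by an almost rational subspace or tensor. The main point is that the obstructions on many hyperplanes assemble into one rational approximation of $p_x$ (Proposition (2.7) and Lemma (6.2)).

We have not computed $A$, and we do not know whether the iteration of $\Phi_x$ in case (2) is needed.

## §1 The covariants

Let $e_1,\dots,e_N$ be the standard basis, $e^1,\dots,e^N$ the dual basis, $e^{i_1\cdots i_k}=e^{i_1}\wedge\cdots\wedge e^{i_k}$, and $\Omega=e^{1\cdots N}$. Covectors are rows, and $\iota$ denotes contraction. The *support* of a bivector $B$ is the smallest subspace $Z$ with $B\in\wedge^2Z$. The norm of a polynomial is its maximum on the unit ball.

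We begin with case (1). Define $S_x\in\operatorname{End}(\mathbb R^6)$ by
$$\xi(S_xv)\,\Omega=\xi\wedge\iota_vx\wedge x.\tag{1.1}$$
There is a quartic polynomial $\Delta$ such that
$$\operatorname{tr}S_x=0,\qquad S_x^2=\Delta(x)I,\qquad S_{x^g}=(\det g)\,g^{-1}S_xg .\tag{1.2}$$
The sets $\Delta>0$ and $\Delta<0$ are single $\mathrm{GL}(6,\mathbb R)$-orbits. See [13] and [15, §1] for these facts.

For $\varepsilon=\pm1$, let $K=\mathbb R[j]$ with $j^2=\varepsilon$, and write $z=\operatorname{Re}z+j\operatorname{Im}z$. Identify $K^3$ with $\mathbb R^6$ by the coordinates
$$(\operatorname{Re}z_1,\operatorname{Re}z_2,\operatorname{Im}z_1,\operatorname{Im}z_2,\operatorname{Im}z_3,\operatorname{Re}z_3).$$
The two orbits are represented by $w_\varepsilon=\operatorname{Re}(dz_1\wedge dz_2\wedge dz_3)$. This form is fixed by $H_\varepsilon=\mathrm{SL}(3,K)$, which is $\mathrm{SL}(3,\mathbb R)^2$ or $\mathrm{SL}(3,\mathbb C)$. The commutant of $H_\varepsilon$ is $K$, so $S_{w_\varepsilon}$ is a non-zero multiple of $j$. The conjugation $j\mapsto-j$ fixes $w_\varepsilon$ and has determinant $-1$. Hence every $x$ with $\varepsilon\Delta(x)>0$ can be written
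$$x=\lambda w_\varepsilon^g,\qquad g\in\mathrm{SL}(6,\mathbb R),\quad\lambda=(\Delta(x)/\Delta(w_\varepsilon))^{1/4}.\tag{1.3}$$

The group $H_\varepsilon$ is transitive on the covectors $\xi$ with $\xi\wedge\xi j\ne0$. Indeed, this condition says that $\xi\neq0$ if $\varepsilon=-1$, and that both eigencomponents of $\xi$ are non-zero if $\varepsilon=1$. One such covector is $e^6=\operatorname{Re}z_3$.

**Lemma (1.4)** *Suppose $\xi\wedge\xi S_x\ne0$, $\gamma\in\mathrm{SL}(6,\mathbb R)$ and $\xi\gamma=e^6$. Then $\operatorname{res}x^\gamma=\iota_Be^{12345}$, where $B\in\wedge^2\mathbb R^5$ has rank four and support $\gamma^{-1}(\ker\xi\cap\ker\xi S_x)$.*

*Proof.* Write $x^\gamma=\lambda w_\varepsilon^g$. By transitivity we may assume $e^6g=e^6$. By equivariance it is then enough to treat $x=w_\varepsilon$ and $\gamma=1$. We have $\operatorname{res}w_\varepsilon=\operatorname{Re}(j\,dz_1\wedge dz_2)\wedge e^5$, and the first factor is a symplectic form on $K^2=\ker e^6\cap\ker e^6j$. □

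We turn to case (2). Define a quadratic form $Q=Q_x$, matrices $S_\xi\in\operatorname{End}(\mathbb R^7)$ depending linearly on a covector $\xi$, and a quadratic form $D$ on covectors by
$$Q(v)\,\Omega=\iota_vx\wedge\iota_vx\wedge x,\qquad \xi'(S_\xi v)\,\Omega=\xi\wedge\xi'\wedge\iota_vx\wedge x,\qquad D(\xi)=\tfrac16\operatorname{tr}S_\xi^2 .\tag{1.5}$$
We identify quadratic forms with their bilinear forms and their symmetric matrices.

The following facts are in [15, §§2, 3]. The form $x$ is equivalent over $\mathbb R$ to $e^{234}+e^{567}+e^{125}+e^{136}+e^{147}$, and $Q$ has signature $(3,4)$ or $(4,3)$. The identity component $G_x^+$ of the stabilizer is of type $G_2$ and is absolutely irreducible on $\mathbb R^7$. Under this group, the space of quadratic forms is the sum of $\mathbb RQ$ and an irreducible representation of dimension $27$.

**Lemma (1.6)** (1) *If $\gamma\in\mathrm{SL}(7,\mathbb R)$ and $\xi\gamma=e^7$, the restriction of $\gamma^{-1}S_\xi\gamma$ to $\mathbb R^6$ is $S_{\operatorname{res}x^\gamma}$. Moreover $\Delta(\operatorname{res}x^\gamma)=D(\xi)$, and $S_\xi^2=D(\xi)$ on $\ker\xi$.*

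(2) *Each $S_\xi$ is skew with respect to $Q$, and $D$ is a non-zero multiple of $Q^{-1}$.*

*Proof.* For (1), replace $x$ by $x^\gamma$ and compare (1.1) with (1.5). Since $\xi S_\xi=0$, the trace of $S_\xi^2$ can be computed on $\ker\xi$.

The map $\xi\mapsto S_\xi$ is $G_x^+$-equivariant. Its $Q$-symmetric part vanishes, because the space of quadratic forms has no constituent of dimension $7$. The form $D$ is invariant, so it is a multiple of $Q^{-1}$. It is non-zero by (1), since the restriction of $x$ to some hyperplane is equivalent to $e^{234}+e^{567}$. □

For a quadratic form $q$ on $\mathbb R^7$, put
$$P_q(\xi,v)=\big(q(S_\xi u)+D(\xi)q(u)\big)^2-4D(\xi)\,q(S_\xi u,u)^2,\qquad u=S_\xi v.\tag{1.7}$$
This polynomial is homogeneous of degree $8$ in $\xi$ and of degree $4$ in $v$. If $D(\xi)=\lambda^2>0$, then $\pi_\pm=S_\xi^2\pm\lambda S_\xi$ maps $\mathbb R^7$ onto the $\pm\lambda$-eigenspace $E_\pm$ of $S_\xi$ in $\ker\xi$, and
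$$P_q(\xi,v)=q(\pi_+v)\,q(\pi_-v).\tag{1.8}$$

**Lemma (1.9)** *We have $\operatorname{dist}(q,\mathbb RQ)^2\ll|P_q|$, with a constant depending on $x$.*

*Proof.* Both $q(S_\xi u)+D(\xi)q(u)$ and $q(S_\xi u,u)$ vanish for $q=Q$. So $P_q$ is a homogeneous quadratic function of $q$ modulo $\mathbb RQ$. By compactness, it suffices to show that $P_q=0$ implies $q\in\mathbb RQ$.

Fix $\xi$ with $D(\xi)>0$. The function $P_q(\xi h^{-1},hv)=q(h\pi_+v)q(h\pi_-v)$ vanishes on the connected manifold $G_x^+\times\mathbb R^7$, so one of its two analytic factors does. Thus $q$ vanishes on all $hE$, where $E$ is one of $E_\pm$. The forms with this property make up a proper invariant subspace. It contains $Q$ because $S_\xi$ is skew. Therefore it equals $\mathbb RQ$. □

The last lemma of this section concerns all three cases. Put $p'_x=D$ in case (2), and $p'_x=p_x$ otherwise.

**Lemma (1.10)** *There is a non-constant homogeneous polynomial $\Theta$ such that, for every $\gamma\in\Gamma_N$, we have $\Theta(\operatorname{res}x^\gamma)=\ell_\gamma(p'_x)$ for a linear form $\ell_\gamma$ with integer coefficients of size $O(|\gamma|^{12})$.*

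*Proof.* In case (3), take $\Theta(y)=y(e_1,e_2)$. In case (2), take $\Theta=\Delta$, so that $\Theta(\operatorname{res}x^\gamma)=D(e^7\gamma^{-1})$. In case (1), define $\Theta$ by $\Theta(y)e^{12345}=\iota_{e_1}y\wedge y$. Then $\Theta(e^{123}+e^{145})=2$, and $\Theta(\operatorname{res}x^\gamma)=-e^6\gamma^{-1}S_x\gamma e_1$ by (1.1) and (1.2). □

## §2 Almost rational points

From now on $R$ exceeds a large number $R_0$, and $T\ge R$. The letter $C$ denotes positive constants that depend only on $N$. Without a subscript, it may change from one occurrence to the next. The number $R_0$ and the constants in $\ll$ and $O(\cdot)$ may also depend on objects that are declared to be fixed. These constants can be absorbed into powers of $R$.

Our vector spaces are exterior powers, or spaces of traceless, symmetric or skew-symmetric matrices, with their obvious integral points.

**Definition (2.1)** *A vector $p\neq0$ is $(R,\eta)$-rational if there is an integral $q\ne0$ with $|q|\le R$ and $\operatorname{dist}(q,\mathbb Rp)\le\eta$. A non-zero subspace of $\mathbb R^m$ is $(R,\eta)$-rational if its Plücker vector is.*

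A subspace and its annihilator have the same Plücker coordinates up to sign and order. Note also that every $p$ is $(2,2)$-rational. So, in proving that a vector is $(R^C,R^C\eta)$-rational or $(R^C,R^C\eta^{1/2})$-rational, we may assume that $\eta$ is smaller than any given power of $1/R$.

**Lemma (2.2)** *Consider a family of linear forms $\ell_i$ on $\mathbb R^k$ with integer coefficients of size at most $R$. Either they have a common integral zero $q$ with $0<|q|\ll R^{k-1}$, or $|p|\ll R^{k-1}\max_i|\ell_i(p)|$ for all $p\in\mathbb R^k$.*

*Proof.* Apply Cramer's rule to a maximal independent subfamily. □

Call a set $X$ of integral vectors or covectors *$d$-determining* if no non-zero homogeneous polynomial of degree $d$ vanishes on it. Suppose $d\le 8$ and the elements of such a set have norm at most $R$. Lemma (2.2), applied to the evaluation maps, gives
$$|P|\le R^C\max_{\xi\in X}|P(\xi)|\tag{2.3}$$
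for all homogeneous $P$ of degree $d$.

Let $\Xi=\{1\}\times\{1,\dots,20\}^{N-1}$, regarded as a set of vectors or of covectors. Its elements are primitive. A non-zero homogeneous polynomial of degree $d$ vanishes on at most the fraction $d/20$ of $\Xi$. So any subset containing at least a quarter of $\Xi$ is $d$-determining for $d\le4$.

**Lemma (2.4)** *Let $p$ be a fixed invertible symmetric or skew-symmetric $N\times N$ matrix. If $p$ is $(R,\eta)$-rational, then $p^{-1}$ is $(R^C,R^C\eta)$-rational.*

*Proof.* We may assume $\eta\le R^{-N}$. Write $q=tp+O(\eta)$ with $1\ll|t|\ll R$. The adjugate of $q$ is integral and equals $t^{N-1}(\det p)p^{-1}+O(R^{N-2}\eta)$. In particular it is non-zero. □

For vectors $a,b$ in the same space, let $[a,b]$ be the vector of minors $a_ib_k-a_kb_i$. We will use the following four maps $\beta(q,\xi)$ and points $p$.

(a) $\beta(q,\xi)=\xi\wedge\xi q$ for traceless $6\times6$ matrices $q$, and $p=S_x$.

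(b) $\beta(q,\xi)=\iota_\xi q$ for $q\in\wedge^3\mathbb R^6$, and $p$ is the Plücker vector of a three-dimensional subspace $E$.

(c) $\beta(q,\xi)=q\,{}^t\xi$ for skew-symmetric $2n\times 2n$ matrices $q$, and $p=p_x^{-1}$.

(d) $\beta(q,u)$ is the quadratic form $\omega\mapsto q(\iota_u\omega)$ on $\wedge^2(\mathbb R^7)^*$, where $q$ is a quadratic form on covectors and $u\in\mathbb R^7$, and $p=D$.

Each $\beta$ has integer coefficients, is linear in $q$, and is homogeneous of degree one or two in the second variable. We are interested in the inequality
$$\operatorname{dist}(q,\mathbb Rp)\le R\,\big|[\beta(q,\cdot),\beta(p,\cdot)]\big|\quad\text{for all }q,\tag{2.5}$$
where $p$ is scaled so that $|p|=1$.

**Lemma (2.6)** *For fixed $p$ as in* (a)–(d), *the inequality* (2.5) *holds for all large $R$.*

*Proof.* The polynomial on the right is linear in $q$. So we need only show that $q\in\mathbb Rp$ if it vanishes.

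(a) Work over $\mathbb C$, and let $\xi_+,\xi_-$ be non-zero eigencovectors for the two eigenvalues of $p$. The hypothesis at $\xi_+\pm\xi_-$ shows that $(\xi_+\pm\xi_-)q$ lies in the span of $\xi_+,\xi_-$. Hence so does $\xi_+q$. Varying $\xi_-$, we get $\xi_+q\in\mathbb C\xi_+$. The same holds for $\xi_-$. Thus $q$ is scalar on both eigenspaces. Being traceless, it is a multiple of $p$.

(b) We have $\iota_\xi q\in\wedge^2E$ for generic $\xi$, hence for all $\xi$. If $\xi$ annihilates $E$, then $\iota_{\xi'}\iota_\xi q=-\iota_\xi\iota_{\xi'}q=0$ for all $\xi'$, so $\iota_\xi q=0$. Thus $q\in\wedge^3E$.

(c) Every non-zero vector is an eigenvector of $p^{-1}q$.

(d) For $u\neq0$, the image of $\iota_u$ is the hyperplane $u^\perp$. So $q$ is a multiple of $D$ on every hyperplane. It therefore vanishes on the null cone of the non-degenerate indefinite form $D$, which implies $q\in\mathbb RD$. □

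**Proposition (2.7)** *Let $\beta$ be one of the four maps, and let $p$ be a unit vector satisfying* (2.5). *Suppose that $\beta(p,\xi)$ is non-zero and $(R,\eta)$-rational for at least a quarter of the $\xi\in\Xi$. Then $p$ is $(R^C,R^C\eta)$-rational. Here $R_0$ does not depend on $p$.*

*Proof.* For each of these $\xi$, let $\sigma_\xi$ be the integral vector given by Definition (2.1). The coordinates of $[\beta(q,\xi),\sigma_\xi]$ are integral linear forms in $q$ with coefficients $O(R)$. At $q=p$ they are $O(\eta)$.

Since $\eta$ may be assumed small, Lemma (2.2) gives a common integral zero $q$ with $0<|q|\le R^C$. Thus $\beta(q,\xi)=c_\xi\sigma_\xi$ with $|c_\xi|\le R^C$. It follows that $|[\beta(q,\xi),\beta(p,\xi)]|\le R^C\eta$ for these $\xi$. Now use (2.3) and (2.5). □

We also need to move within an orbit by elements of controlled size.

**Lemma (2.8)** *Let a real algebraic subgroup $G\subset\mathrm{SL}(m,\mathbb R)$ act on a vector space by a rational representation. Let $X_R$ be a semi-algebraic family of compact subsets of an orbit $Gv$. Then every point of $X_R$ is $gv$ with $|g|\le R^C$, where $C$ depends only on these data.*

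*Proof.* The map $G\to Gv$ is open, so $\sup_{v'\in X_R}\inf\{|g|:gv=v'\}$ is finite. It is a semi-algebraic function of $R$, and so grows at most polynomially [2, §2.6]. □

We apply this lemma only to data determined by $N$. Finally, note that a fixed polynomial of degree $d$ has maximum $\gg\delta^d$ on every ball of radius $\delta$. This holds because translation does not change its terms of degree $d$.

## §3 Horospherical subgroups

Let $3\le m\le N$. We quote two theorems of Kleinbock and Margulis. The first is exponential mixing [7, §2.4].

**Theorem (3.1)** *There are $\kappa>0$ and an $L^2$ Sobolev norm $\|\cdot\|$ of finite order such that, for smooth compactly supported functions $f_1,f_2$ on $\mathrm{SL}(m,\mathbb R)/\Gamma_m$ and $g\in\mathrm{SL}(m,\mathbb R)$,*
$$\Big|\int f_1(gz)f_2(z)\,dz-\int f_1\int f_2\Big|\ll|g|^{-\kappa}\|f_1\|\|f_2\|.$$

The second is quantitative non-divergence [8, Theorem 5.2]. It applies to polynomial maps by [1, §3].

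**Theorem (3.2)** *Let $\varphi:\mathbb R^l\to\mathrm{SL}(m,\mathbb R)$ be a polynomial map of degree at most $d$. Suppose $\sup_{|t|\le1}|\varphi(t)q|\ge1$ for all non-zero decomposable $q\in\wedge^k\mathbb Z^m$, $1\le k<m$. Then, for some $|t|\le1$, every non-zero vector of $\varphi(t)\mathbb Z^m$ has length at least $c(m,l,d)>0$.*

For $1\le k<m$, put
$$a_s=\begin{pmatrix}s^{m-k}I_k&0\\0&s^{-k}I_{m-k}\end{pmatrix},\qquad u(X)=\begin{pmatrix}I_k&X\\0&I_{m-k}\end{pmatrix},$$
and let $U_k$ be the group of all $u(X)$.

**Lemma (3.3)** *Let $g,g_*\in\mathrm{SL}(m,\mathbb R)$ have norm at most $R$, and let $s\ge R^C$. Then there are $u\in U_k$ with $|u|\ll1$ and $\gamma\in\Gamma_m$ such that $|a_sug\gamma-g_*|\le1/R$.*

*Proof.* Let $\delta=R^{-2m}$, and let $\mathcal B$ be the $\delta$-neighborhood of $1$ in $\mathrm{SL}(m,\mathbb R)$. The sets $\mathcal Bg$ and $\mathcal Bg_*$ inject into the quotient, because $|g||g^{-1}|\ll R^m$ and likewise for $g_*$. Their images support non-negative smooth functions with integrals at least $R^{-C}$ and Sobolev norms at most $R^C$. If $s$ exceeds a suitable power of $R$, Theorem (3.1) gives $a_sb_1g\gamma=b_2g_*$ with $b_1,b_2\in\mathcal B$.

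Write $b_1=bu$, where $b$ is block lower triangular, $u\in U_k$, and both are $1+O(\delta)$. Then $a_sba_s^{-1}=1+O(\delta)$. Hence $a_sug\gamma=(1+O(\delta))g_*$. □

Here and below, an inequality $|hg\gamma-g_*|\le1$ bounds $|\gamma|$ by a power of $|h||g||g_*|$.

Put $Z=\mathbb R^{m-1}$ and $U=U_{m-1}$. Let $M\subset\mathrm{SL}(Z)$ be either $\mathrm{Sp}(m-1,\mathbb R)$ with $m$ odd, or $\mathrm{SL}(2,K)$ with $m=5$. We let $M$ fix $e_m$. The group $M$ is semisimple and fixes no non-zero vector of $Z$. It is generated by finitely many unipotent one-parameter groups $\exp(tY_1),\dots,\exp(tY_l)$.

**Proposition (3.4)** *Let $g,g_*\in\mathrm{SL}(m,\mathbb R)$ have norm at most $R$. Then one of the following holds.*

(1) *There are $h\in MU$ and $\gamma\in\Gamma_m$, of norm at most $T^C$, with $|hg\gamma-g_*|\le1/R$.*

(2) *There is a non-zero $M$-invariant subspace $E\subset Z$ such that $g^{-1}E$ is $(R^C,1/T)$-rational.*

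*Proof.* Let $a=\operatorname{diag}(s,\dots,s,s^{1-m})$ with $s=R^{C_1}$, where $C_1>m^2$ is large enough for Lemma (3.3). Let $\tau=T^{C_2}$, with $C_2$ to be chosen, and put
$$\varphi(t)=\exp(\tau t_1Y_1)\cdots\exp(\tau t_lY_l)\,a^{-1}g .$$

Suppose $\varphi$ satisfies the hypothesis of Theorem (3.2). By Mahler's criterion, there are $h_1\in M$ with $|h_1|\le T^C$ and $\gamma_1\in\Gamma_m$ such that $g_1=h_1a^{-1}g\gamma_1$ is bounded. Lemma (3.3) gives $|aug_1\gamma_2-g_*|\le1/R$. Since $a$ commutes with $M$,
$$aug_1\gamma_2=(aua^{-1})h_1\,g\,\gamma_1\gamma_2 .$$
This proves (1).

Otherwise there is a non-zero decomposable $q\in\wedge^k\mathbb Z^m$, $k<m$, such that $v=a^{-1}gq$ satisfies $|\exp(tY_i)v|<1$ for all $i$ and $|t|\le\tau$. In the rest of the proof, $C$ does not depend on $C_2$. We have $R^{-C}\le|v|<1$ and $|q|\le R^C$. Looking at the coefficient of $t$, we get $|Y_iv|\ll1/\tau$. So $v$ is within $O(1/\tau)$ of the space of $M$-fixed vectors.

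Apply the Łojasiewicz inequality [2, §2.6] on the compact set of decomposable unit vectors. If $C_2$ is large, it gives a decomposable $M$-fixed vector $v_0$ with
$$|v_0|=|v|,\qquad|v-v_0|\le\delta:=R^C\tau^{-1/C}.$$
(If there is no non-zero decomposable fixed vector, compactness already gives a contradiction.) The subspace $E$ corresponding to $v_0$ is $M$-invariant.

Suppose $E\not\subset Z$. By complete reducibility $E$ contains a non-zero fixed vector, so $e_m\in E$. Then $av_0=s^{k-m}v_0$, and
$$R^{-m^2}\ll|gq|=|av|\le s^{-1}+R^C\delta .$$
This is impossible when $C_2$ is large. So $E\subset Z$, and $av_0=s^kv_0$. Therefore $q=g^{-1}av$ is within $R^C\delta$ of $\mathbb Rg^{-1}v_0$. For large $C_2$ this is at most $1/T$, which proves (2). □

**Corollary (3.5)** *Let $m$ be odd, and let $B\in\wedge^2\mathbb R^m$ be a fixed bivector of rank $m-1$. Suppose that its support is not $(R^C,1/T)$-rational. Then for every bivector $B'$ with $|B'|\le R$, there is $\gamma\in\Gamma_m$ with $|\gamma|\le T^C$ and $|\gamma^{-1}B-B'|\le1/R$.*

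*Proof.* Let $M=\mathrm{Sp}(m-1,\mathbb R)$, and let $B_0$ be an $M$-invariant bivector with support $Z$. It is fixed by $MU$. Its $\mathrm{SL}(m,\mathbb R)$-orbit consists of all bivectors of rank $m-1$.

After moving $B'$ by at most $1/(2R)$, we may assume that its $\frac{m-1}2$-th exterior power has norm at least $R^{-C}$. By Lemma (2.8), $B=g^{-1}B_0$ and $B'=g_*^{-1}B_0$ with $|g|,|g_*|\le R^C$. Apply Proposition (3.4) with $R,T$ replaced by large powers of themselves. Since $M$ is irreducible on $Z$, alternative (2) concerns the support $g^{-1}Z$ of $B$, and is excluded. In alternative (1), $\gamma^{-1}B=(hg\gamma)^{-1}B_0$ is within $1/(2R)$ of $B'$. □

## §4 The orbit in six variables

All constants in this section are absolute. We first show that a compact family of lattices have rapidly dense $H_\varepsilon$-orbits. Put
$$k_0=\operatorname{diag}(2^{1/6},2^{1/6},2^{-1/6},2^{-1/6}),\qquad g_0=\begin{pmatrix}k_0&0\\0&1\end{pmatrix},\qquad\mathcal F=\left\{\begin{pmatrix}g_0&g_0t\\0&1\end{pmatrix}\,\middle|\,t\in[0,1]^5\right\}.$$
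For $b\in K^2=\mathbb R^4$, let $u_b\in H_\varepsilon$ be the map $(z',z_3)\mapsto(z'+bz_3,z_3)$. In the notation of §3, with $m=6$ and $k=4$, it is $u(X)$ for the matrix $X=(jb,\,b)$.

**Lemma (4.1)** *If $g_1\in\mathcal F$, $g_*\in\mathrm{SL}(6,\mathbb R)$ and $|g_*|\le R$, there are $h\in H_\varepsilon$ and $\gamma\in\Gamma_6$, of norm at most $R^C$, with $|hg_1\gamma-g_*|\le1/R$.*

*Proof.* The matrix $g_1$ is block upper triangular, with diagonal blocks $k_0$ and $\begin{pmatrix}1&t_5\\0&1\end{pmatrix}$. Put $\zeta=2^{1/3}$. Then $u_{k_0b}\,g_1=g_1u(X(b))$, where
$$X(b)=(Jb,\ t_5Jb+b),\qquad J=k_0^{-1}jk_0=\begin{pmatrix}0&\varepsilon\zeta^{-1}I_2\\ \zeta I_2&0\end{pmatrix}.$$

We study $X(b)$ in the torus of $4\times2$ matrices modulo integral matrices. A non-trivial character of this torus is a non-zero pair $(\mu,\nu)$ of rows in $\mathbb Z^4$. Its pull-back by $X$ has frequency $\ell=(\mu+t_5\nu)J+\nu$. We claim that
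$$|\ell|\gg|(\mu,\nu)|^{-5}.\tag{4.2}$$
This is clear if $\nu=0$. Otherwise write $\nu=(\nu_1,\nu_2)$ with $\nu_i\in\mathbb Z^2$. Since $J^2=\varepsilon$,
$$\zeta\,(\ell J\wedge\nu)=\varepsilon\,(0,\nu_1)\wedge\nu+\varepsilon\zeta\,\mu\wedge\nu+\zeta^2\,(\nu_2,0)\wedge\nu .$$
The parameter $t_5$ has dropped out. The first term is non-zero if $\nu_1\ne0$, and the last is non-zero if $\nu_2\ne0$. So some coordinate is a non-zero element of $\mathbb Z[\zeta]$ whose conjugates are $O(|(\mu,\nu)|^2)$. Its field norm is a non-zero integer, so its absolute value is $\gg|(\mu,\nu)|^{-4}$. This proves (4.2).

Take any ball of small radius $\delta$ in the torus. It supports a smooth $f\ge0$ with integral one and $\sum_n|\hat f(n)||n|^5\le\delta^{-C}$. Let $\chi$ be a smooth probability density supported in the unit ball of $\mathbb R^4$. From $|\hat\chi(\ell)|\ll|\ell|^{-1}$ and (4.2),
$$\int f(X(Lb))\chi(b)\,db=1+O(L^{-1}\delta^{-C}).$$
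Therefore the ball contains some $X(b)$ with $|b|\le\delta^{-C}$.

The element $a_s=\operatorname{diag}(s^2I_4,s^{-4}I_2)$ belongs to $H_\varepsilon$. By Lemma (3.3), there are $u\in U_4$, $\gamma_1\in\Gamma_6$ and $s$, all of size at most $R^C$, with $|a_sug_1\gamma_1-g_*|\le1/(2R)$. Write $ug_1=g_1u(X')$. Choose $b$ and an integral $X_0$ with $|X(b)+X_0-X'|\le\delta$. Then
$$|a_su_{k_0b}\,g_1\,u(X_0)\gamma_1-a_sug_1\gamma_1|\le R^C\delta .$$
Taking $\delta$ to be a suitable power of $1/R$ completes the proof. □

**Theorem (4.3)** *Let $g,g_*\in\mathrm{SL}(6,\mathbb R)$ have norm at most $R$, and put $S=g^{-1}jg$. Then one of the following holds.*

(1) *There are $h\in H_\varepsilon$ and $\gamma\in\Gamma_6$, of norm at most $T^C$, with $|hg\gamma-g_*|\le1/R$.*

(2) *$S$ is $(R^C,1/T)$-rational.*

(3) *$\varepsilon=1$, and one of the eigenspaces $E_\pm$ of $S$ is $(R^C,1/T)$-rational.*

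*Proof.* The quadratic map $\xi\mapsto\xi\wedge\xi S$ is the transform by $g$ of the non-zero map $\xi\mapsto\xi\wedge\xi j$. So its norm is at least $R^{-C}$. By (2.3), there is $C_0$ such that more than three quarters of the $\xi\in\Xi$ satisfy $|\xi\wedge\xi S|\ge R^{-C_0}$. Call these $\xi$ *admissible*.

Let $\xi$ be admissible. By Lemma (2.8), there is $h_0\in H_\varepsilon$ with $|h_0|\le R^C$ and $e^6h_0g=\xi$. Choose a bounded $\gamma_0\in\Gamma_6$ with $\xi\gamma_0=e^6$. Then
$$h_0g\gamma_0=\begin{pmatrix}g'&*\\0&1\end{pmatrix},\qquad g'\in\mathrm{SL}(5,\mathbb R),\quad|g'|\le R^C .$$
The subgroup of $H_\varepsilon$ generated by $M=\mathrm{SL}(2,K)$ and the $u_b$ fixes $e^6$. Since $u_be_5=e_5+jb$, restriction to $\mathbb R^5$ identifies this subgroup with $MU$, and changes norms by a bounded factor. Apply Proposition (3.4) to $g',g_0$, with parameters $R_1=R^{C_1}$ and $T_1=T^{C_2}$. We choose $C_1$ first and $C_2\ge C_1$ afterwards.

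Suppose its first alternative holds for some admissible $\xi$. We can reduce the last column by multiplying on the right by an integral element of $U_5$. This gives $h_1\in H_\varepsilon$ and $\gamma_1\in\Gamma_6$, of norm at most $T^C$, with
$$h_1g\gamma_1=\begin{pmatrix}g''&g''t\\0&1\end{pmatrix},\qquad|g''-g_0|\le1/R_1,\quad t\in[0,1]^5 .$$
This matrix is within $O(1/R_1)$ of some $g_1\in\mathcal F$. By Lemma (4.1), $|h_2g_1\gamma_2-g_*|\le1/(2R)$ with $|h_2|,|\gamma_2|\le R^C$, where $C$ does not depend on $C_1$. If $C_1$ is large, (1) holds with $h=h_2h_1$ and $\gamma=\gamma_1\gamma_2$.

Suppose now that the second alternative holds for every admissible $\xi$. The non-zero $M$-invariant subspaces $E\subset K^2$ are $K^2$ and, if $\varepsilon=1$, the two eigenspaces of $j$. The corresponding subspaces $\gamma_0g'^{-1}E=(h_0g)^{-1}E$ are
$$\ker\xi\cap\ker\xi S,\qquad\ker\xi\cap E_+,\qquad\ker\xi\cap E_- .$$
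Let $p_\pm$ be the Plücker vectors of $E_\pm$. It follows that one of the non-zero vectors $\xi\wedge\xi S$, $\iota_\xi p_+$, $\iota_\xi p_-$ is $(R^C,R/T_1)$-rational. The last two occur only if $\varepsilon=1$. One of the three possibilities occurs for at least a quarter of $\Xi$.

The maps $\beta$ in (a), (b) are equivariant. So Lemma (2.6) for $g=1$ implies (2.5) for the present $g$, with $R^C$ in place of $R$. By Proposition (2.7), one of $S,p_+,p_-$ is $(R^C,R^C/T_1)$-rational, where $C$ does not depend on $C_2$. Taking $C_2$ large gives (2) or (3). □

**Corollary (4.4)** *Let $x,y$ be alternating trilinear forms on $\mathbb R^6$ with $|x|,|y|\le R$, $\Delta(x)=\Delta(y)$ and $|\Delta(x)|\ge1/R$. Then one of the following holds.*

(1) *There is $\gamma\in\Gamma_6$ with $|\gamma|\le T^C$ and $|x^\gamma-y|\le1/R$.*

(2) *$S_x$ is $(R^C,1/T)$-rational.*

(3) *$\Delta(x)>0$, and an eigenspace of $S_x$ is $(R^C,1/T)$-rational.*

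*Proof.* By (1.3) and Lemma (2.8), $x=\lambda w_\varepsilon^g$ and $y=\lambda w_\varepsilon^{g_*}$, where $\lambda^{\pm1},|g|,|g_*|\le R^C$. The matrix $S_x$ is a multiple of $g^{-1}jg$, and $x^\gamma=\lambda w_\varepsilon^{hg\gamma}$ for all $h\in H_\varepsilon$. Apply Theorem (4.3) with large powers of $R,T$. □

## §5 The choice of a hyperplane

In case (2), Lemma (1.6) shows that we must first find hyperplanes $\ker\xi$ with $D(\xi)$ near a prescribed number. We need enough of them to apply (2.3).

For a lattice $\Lambda\subset\mathbb R^{12}$, let $\alpha(\Lambda)$ be the largest inverse covolume of a subgroup of $\Lambda$, where the zero subgroup has covolume one. If $\lambda_i$ are the successive minima, Minkowski's second theorem gives $\alpha(\Lambda)\asymp\prod_i\max(1,\lambda_i^{-1})$. Let $\mathrm{SL}(2,\mathbb R)$ act on $\mathbb R^{12}=\mathbb R^2\otimes\mathbb R^6$, and put $d_r=\operatorname{diag}(r,r^{-1})$. We quote the mean value estimate of Buterus, Götze, Hille and Margulis [3] (see §1.3.2 there), in the case $d=6$, $\beta=2/5$.

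**Theorem (5.1)** *For all lattices $\Lambda\subset\mathbb R^{12}$ and $r\ge1$,*
$$\int_{\mathrm{SO}(2)}\alpha(d_rk\Lambda)^{2/5}\,dk\ll r^{2/5}\alpha(\Lambda)^{2/5}.$$

The next proof follows [3] and [5]. We include it because we need uniformity in a shift.

**Proposition (5.2)** *Let $F$ be a fixed non-degenerate indefinite quadratic form on $\mathbb R^6$ that is not $(R^C,1/T)$-rational. Then for all $a\in\mathbb R^6$ and $|c|\le R$, there is $v\in a+\mathbb Z^6$ with $|v|\le T^C$ and $|F(v)-c|\le1/R$.*

*Proof.* Put $r=T^{500}$, $W=R^{30}$, and
$$\theta(t)=\sum_{v\in a+\mathbb Z^6}e^{\pi itF(v)-\pi|v|^2/r^2},\qquad\Lambda_t=\{(r(n-tFm),\,m/r)\mid m,n\in\mathbb Z^6\}.$$
Write $|\theta(t)|^2$ as a sum over pairs $(v+m,v)$, and apply Poisson summation in $v+m/2$. This gives
$$|\theta(t)|^2\le r^6\sum_{z\in\Lambda_t}e^{-\pi|z|^2/2}\ll r^6\alpha(\Lambda_t).\tag{5.3}$$

For $\Lambda_t$ we have $\lambda_1\ge1/r$. The standard symplectic form is integral on $\Lambda_t$ and does not vanish on any seven-dimensional subspace, so $\lambda_7\ge1$. Hence
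$$\alpha(\Lambda_t)\ll r^5\max(1,\lambda_6^{-1})\le r^6 .$$

Let $u_t=\begin{pmatrix}1&-t\\0&1\end{pmatrix}$ and $\Lambda=\mathbb Z^6\oplus F\mathbb Z^6$. Then $\alpha(\Lambda_t)\asymp\alpha(d_ru_t\Lambda)$. The non-zero vectors of $u_{t_0}\Lambda$ have length $\gg1$ uniformly in $t_0$, so $\alpha(u_{t_0}\Lambda)\ll1$. For $|t|\le1$, write $u_t=bk$, where $b$ is bounded and lower triangular and $k$ is a rotation through $\pm\arctan t$. Then $d_rbd_r^{-1}$ is bounded. So Theorem (5.1) shows that the integral of $\alpha(\Lambda_t)^{2/5}$ over any unit interval is $O(r^{2/5})$. By (5.3), every interval $I$ of length at most one satisfies
$$\int_I|\theta(t)|\,dt\ll r^4\sup_{t\in I}\big(r^{-6}\alpha(\Lambda_t)\big)^{1/10}\ll r^4.\tag{5.4}$$

We claim that $\alpha(\Lambda_t)\le r^6/W$ for $r^{-3/2}\le|t|\le R^2$. If not, then $\lambda_6\ll W/r$. Six independent short vectors give integral $6\times6$ matrices $M_1,M_2$, with no common non-zero null vector, such that
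$$|M_1|\ll W,\qquad M_2=tFM_1+O(W/r^2).$$
If $M_1$ were singular, it would kill a non-zero integral vector of norm $O(W^5)$. The image of that vector under $M_2$ would be integral and $O(W^6/r^2)$, hence zero. So $\det M_1\ne0$. The integral matrix $q=M_2\operatorname{adj}(M_1)$ satisfies
$$q+{}^tq=2t(\det M_1)F+O(W^6/r^2).$$
This is non-zero because $|t|\ge r^{-3/2}$, and its norm is $O(R^2W^6)$. So $F$ is $(R^{183},1/T)$-rational, contrary to the hypothesis. This proves the claim.

Let $\theta_0(t)=\det(r^{-2}I-itF)^{-1/2}$ be the Gaussian integral corresponding to $\theta(t)$. We have $|\theta_0(t)|\ll\min(r^6,|t|^{-3})$. For $|t|\le r^{-3/2}$, the eigenvalues of $\operatorname{Re}(r^{-2}I-itF)^{-1}$ are $\gg r$. So Poisson summation gives $\theta(t)=\theta_0(t)+O(1)$ in this range.

Choose a smooth $f\ge0$, supported in $[-1,1]$ and equal to one on $[-\frac12,\frac12]$. Then $f(R(y-c))=\int\psi(t)e^{\pi ity}dt$, where $|\psi(t)|\ll R^{-1}(1+|t|/R)^{-3}$. Thus
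$$\Sigma:=\sum_{v\in a+\mathbb Z^6}f(R(F(v)-c))\,e^{-\pi|v|^2/r^2}=\int\psi(t)\theta(t)\,dt .$$
The corresponding integral over $v\in\mathbb R^6$ equals $\int\psi\theta_0$. It is $\gg r^4/R$, as one sees by restricting $v/r$ to a neighborhood of a non-zero point of the cone $F=0$.

We compare the two integrals in $t$.

- On $|t|\le r^{-3/2}$ they differ by $O(1)$.
- Outside this range, $\theta_0$ contributes $O(r^3)$.
- On $r^{-3/2}\le|t|\le R^2$, the claim and (5.4) show that $\theta$ contributes $O(Rr^4W^{-1/10})=O(r^4/R^2)$.
- On $|t|\ge R^2$, (5.4) and the decay of $\psi$ show that $\theta$ contributes $O(r^4/R^2)$.

Hence $\Sigma\gg r^4/R$. The terms with $|v|>r^2$ contribute $O(1)$, so some term with $|v|\le r^2$ is non-zero. □

**Corollary (5.5)** *Fix $x$ in case* (2), *and suppose that $Q_x$ is not $(R^C,1/T)$-rational. Then for every $|c|\le R$, the primitive integral covectors $\xi$ with $|\xi|\le T^C$ and $|D(\xi)-c|\le1/R$ form an $8$-determining set.*

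*Proof.* More than three quarters of the vectors $u\in\Xi$ have $Q(u)\ne0$. For these $u$, the restriction of $D$ to $u^\perp$ is non-degenerate and indefinite. Let $F_u$ be its matrix in a $\mathbb Z$-basis $\xi_1,\dots,\xi_6$ of the integral covectors in $u^\perp$.

The form $\beta(D,u)$ in (d) is the image of $F_u$ under a fixed injective integral linear map. Put $T_1=T^{C_1}$. If all the $F_u$ were $(R^C,1/T_1)$-rational, then $Q$ would be $(R^C,R^C/T_1)$-rational by Lemma (2.6), Proposition (2.7) and Lemma (2.4). This is excluded when $C_1$ is large. So Proposition (5.2), with parameters $R^2,T_1$, applies to some $F=F_u$.

Choose an integral $\xi_0$ with $\xi_0(u)=1$. For $w\in\mathbb Z^6$, the covector $\xi=\xi_0+\sum w_i\xi_i$ is primitive. Completing the square gives $D(\xi)=F(w+a_0)+c_0$, with $a_0,c_0$ fixed. If $w=w_0+11w'$, this equals $121F(w'+(w_0+a_0)/11)+c_0$. So there are solutions of the required kind with $w$ in every residue class modulo $11$.

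Suppose that a non-zero homogeneous polynomial of degree $8$ vanishes at all of them. Since the points are integral, we may take it to have rational coefficients. On $\xi(u)=1$ it gives a non-zero polynomial in $w$ of degree at most $8$, which we scale to have coprime integer coefficients. Its reduction modulo $11$ is non-zero and vanishes on $\mathbb F_{11}^6$. This is impossible, since $8<11$. □

## §6 Effective analogues of the Oppenheim conjecture

In this section $x$ is fixed. For each primitive integral covector $\xi$, choose $\gamma_\xi\in\Gamma_N$ with $\xi\gamma_\xi=e^N$ and $|\gamma_\xi|\ll|\xi|^C$, and put $x_\xi=\operatorname{res}x^{\gamma_\xi}$. If $\gamma\in\Gamma_{N-1}$, then $(x_\xi)^\gamma=\operatorname{res}x^{\gamma'}$ with $\gamma'=\gamma_\xi\operatorname{diag}(\gamma,1)$. So it is enough to approximate a given $y$ by the $\Gamma_{N-1}$-orbit of a single $x_\xi$.

We treat cases (1), (3) together.

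**Proposition (6.1)** *In cases* (1), (3), *if $p_x$ is not $(R^C,1/T)$-rational, then $\rho_x(R)\le T^C$.*

*Proof.* In case (1), consider the $\xi\in\Xi$ with $\xi\wedge\xi S_x\ne0$. They make up more than three quarters of $\Xi$. The map $B\mapsto\iota_Be^{12345}$ is an $\mathrm{SL}(5,\mathbb R)$-equivariant isometry. By Lemma (1.4), $x_\xi$ corresponds to a bivector of rank four. Up to the bounded integral change of basis $\gamma_\xi$, the Plücker vector of its support is $\beta(S_x,\xi)$, with $\beta$ as in (a).

In case (3), consider all $\xi\in\Xi$. The form $x_\xi$ is a bivector of rank $2n-2$ in the dual of $\mathbb R^{2n-1}$. Its support is the annihilator of its kernel. This kernel is spanned by $\gamma_\xi^{-1}\beta(p_x^{-1},\xi)$, with $\beta$ as in (c).

Put $T_1=T^{C_1}$. If all these supports were $(R^C,1/T_1)$-rational, then $p_x$ would be $(R^C,R^C/T_1)$-rational. This follows from Lemma (2.6) and Proposition (2.7), together with Lemma (2.4) in case (3). It is excluded for large $C_1$. So Corollary (3.5), with parameters $R,T_1$, applies to some $x_\xi$. □

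We consider case (2) in (6.2) and (6.3).

**Lemma (6.2)** *Let $X$ be an $8$-determining set of primitive integral covectors with $|\xi|\le R$ and $D(\xi)\ne0$. Suppose that for each $\xi\in X$, either $S_{x_\xi}$ is $(R,\eta)$-rational, or $D(\xi)>0$ and an eigenspace of $S_{x_\xi}$ is $(R,\eta)$-rational. Then $Q$ is $(R^C,R^C\eta^{1/2})$-rational.*

*Proof.* We may assume that $\eta$ is less than a large power of $1/R$. For a quadratic form $q$ on $\mathbb R^7$, let $q_\xi$ be the restriction of $q\circ\gamma_\xi$ to $\mathbb R^6$. For each $\xi\in X$, choose one of the two alternatives that holds.

In the first alternative, let $p_\xi=S_{x_\xi}/|S_{x_\xi}|$. For a $6\times6$ matrix $\sigma$, put $\Psi_\xi(q,\sigma)=q_\xi\sigma+{}^t\sigma q_\xi$.

In the second, let $p_\xi$ be a unit Plücker vector of the eigenspace. For $\sigma\in\wedge^3\mathbb R^6$, let $\Psi_\xi(q,\sigma)$ be the quadratic form $\omega\mapsto q_\xi(\iota_\omega\sigma)$ on $\wedge^2(\mathbb R^6)^*$. Note that $\iota_\omega p_\xi$ lies in the eigenspace, and that every vector $v$ of the eigenspace has this form with $|\omega|=|v|$.

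In both cases $\Psi_\xi$ is linear in $q$, is homogeneous of degree $d\in\{1,2\}$ in $\sigma$, and has integer coefficients of size at most $R^C$. By Lemma (1.6), $S_{x_\xi}$ is skew with respect to $Q_\xi$, so its eigenspaces are isotropic. Hence $\Psi_\xi(Q,p_\xi)=0$ in both cases.

By hypothesis there is an integral $\sigma_\xi=t_\xi p_\xi+O(\eta)$ with $\frac12\le|t_\xi|\le R$. Thus
$$\Psi_\xi(q,\sigma_\xi)=t_\xi^d\,\Psi_\xi(q,p_\xi)+O(R^C\eta|q|).$$
The coordinates of the left side, for all $\xi\in X$, are integral linear forms in $q$ with coefficients at most $R^C$. They are $O(R^C\eta)$ at $q=Q$. By Lemma (2.2), they have a common integral zero $q$ with $0<|q|\le R^C$. For this $q$ we get $|\Psi_\xi(q,p_\xi)|\le R^C\eta$ for all $\xi\in X$.

In the first alternative this says that
$$|q(S_\xi u,u')+q(u,S_\xi u')|\le R^C\eta\,|u||u'|\qquad(u,u'\in\ker\xi).$$
Taking $u'=u$ and $u'=S_\xi u$ bounds both terms of (1.7). In the second alternative, it bounds one of the factors in (1.8). In either case, $|P_q(\xi,v)|\le R^C\eta$ for $|v|\le1$.

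Apply (2.3) in the variable $\xi$ to obtain $|P_q|\le R^C\eta$. The result follows from Lemma (1.9). □

**Proposition (6.3)** *In case* (2), *let $R\le T\le T'$. If $Q$ is neither $(R^C,1/T)$-rational nor $(T^C,1/T')$-rational, then $\rho_x(R)\le T'^{\,C}$.*

*Proof.* Let $|y|\le R$. Choose $y'$ with $|y'-y|\le1/(3R)$ such that $c=\Delta(y')$ satisfies $|c|\ge R^{-5}$. We also have $|c|\le R^5$. Corollary (5.5), with parameters $R^8,T^8$, gives an $8$-determining set $X$ of primitive covectors with
$$|\xi|\le T^C,\qquad|D(\xi)-c|\le R^{-8}.$$
For $\xi\in X$, put $y_\xi=(D(\xi)/c)^{1/4}y'$. Then $|y_\xi-y'|\ll R^{-2}$, and $\Delta(y_\xi)=D(\xi)=\Delta(x_\xi)$ by Lemma (1.6). Also $|x_\xi|\le T^C$.

Apply Corollary (4.4) to $x_\xi,y_\xi$, with parameters $T^{C_1}$ and $T_1=T'^{\,C_2}$, where $C_2\ge C_1$ are large. If its first alternative holds for some $\xi\in X$, we obtain the required approximation of $y$. Otherwise Lemma (6.2) shows that $Q$ is $(T^C,T^CT_1^{-1/2})$-rational, where $C$ does not depend on $C_2$. For large $C_2$ this contradicts the hypothesis. □

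We can now prove the results stated in the introduction.

**Theorem (6.4)** *There is a constant $A$, depending only on $N$, such that for all $R\ge R_0(x)$,*
$$\Phi_x(R^{1/A})^{1/A}\le\rho_x(R)\le
\begin{cases}\Phi_x(R^A)^A&\text{in cases (1), (3)},\\ \Phi_x\big(\Phi_x(R^A)^A\big)^A&\text{in case (2)}.\end{cases}$$

*Proof.* For the upper bounds we may assume that $p_x$ is not a multiple of a rational matrix, so that $\Phi_x$ is finite. By Dirichlet's theorem, $\Phi_x(R)\ge R^{1/N^2}$ for large $R$. Let $C_1\ge N^2$ be at least as large as the constants in Propositions (6.1) and (6.3). Put
$$T=2\Phi_x(R^{C_1}),\qquad T'=2\Phi_x(T^{C_1}).$$
Then $R\le T\le T'$, and $p_x$ is neither $(R^{C_1},1/T)$-rational nor $(T^{C_1},1/T')$-rational. The two propositions give the upper bounds for any $A\ge2C_1$.

For the lower bound, put $L=R^{1/A}$ and $\eta=1/\Phi_x(L)$. Considering a target of norm $R$, we see that $\rho_x(R)\gg R^{1/3}$. By Lemma (2.4), the matrix $p'_x$ is $(L^{C_2},L^{C_2}\eta)$-rational for some $C_2$. Take $A\ge\max(13,8C_2)$.

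If $L^{C_2}\eta>\frac12$, then $\Phi_x(L)<2L^{C_2}\le\rho_x(R)$, and we are done. Otherwise there is an integral $q$ with
$$p'_x=tq+O(L^{C_2}\eta),\qquad L^{-C_2}\ll|t|\ll1 .$$
By Lemma (1.10), $\Theta(\operatorname{res}x^\gamma)$ is within $O(|\gamma|^{12}L^{C_2}\eta)$ of $t\mathbb Z$ for every $\gamma\in\Gamma_N$. Since $\Theta$ is homogeneous, there is $y$ with $|y|\ll1$ and $|\Theta(y)|=|t|/2$. If $|\operatorname{res}x^\gamma-y|\le1/R$, then
$$L^{-C_2}\ll|t|\ll R^{-1}+|\gamma|^{12}L^{C_2}\eta .$$
The term $R^{-1}$ is negligible. If $\eta=0$, no such $\gamma$ exists, and $\rho_x(R)=\infty$. If $\eta>0$, we get
$$\Phi_x(L)\ll L^{2C_2}\rho_x(R)^{12}\le R^{1/4}\rho_x(R)^{12}.$$
Hence $\Phi_x(L)\le\rho_x(R)^{13}$ for large $R$, which gives the lower bound. □

**Corollary (6.5)** (1) *The forms $\operatorname{res}x^\gamma$, $\gamma\in\Gamma_N$, are dense if and only if $p_x$ is not a multiple of a rational matrix.*

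(2) *The function $\rho_x(R)$ is bounded by a power of $R$ for large $R$ if and only if $p_x$ is Diophantine. This holds whenever $x$ has algebraic coefficients and satisfies the condition in* (1).

*Proof.* If $p_x$ is not a multiple of a rational matrix, then $\Phi_x$ is finite. So $\rho_x$ is finite, which gives density. If $p_x$ is such a multiple, then so is $p'_x$. By Lemma (1.10), the numbers $\Theta(\operatorname{res}x^\gamma)$ then lie in a discrete subgroup of $\mathbb R$, and density fails.

The equivalence in (2) follows from Theorem (6.4). If $x$ has algebraic coefficients and satisfies the condition in (1), then some ratio of two entries of $p_x$ is an irrational algebraic number. Liouville's inequality for this number shows that $p_x$ is Diophantine. □

**Remark (6.6)** In case (1), the line spanned by $S_x$ and the unordered pair of its eigenspaces determine each other, compatibly with $\operatorname{Aut}(\mathbb C)$. So our condition says exactly that the point $\mathrm{Gr}(x)$ of [15] is irrational. The conditions on the individual eigenspaces in [15, Definition (5.1)(1)] can therefore be dropped from the main theorem of that paper. For example, let
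$$x=e^{123}+e^{456}+\sqrt2\,e^{156}.$$
Then $S_x=\operatorname{diag}(1,1,1,-1,-1,-1)-2\sqrt2\,E_{41}$, where $E_{41}$ is a matrix unit. The span of $e_4,e_5,e_6$ is a rational eigenspace, so $x$ is not sufficiently irrational in the sense of [15]. The identity component of the stabilizer of $x$ fixes $e_4\wedge e_5\wedge e_6$, so its orbit through $\mathbb Z^6$ is not dense in the space of lattices. Nevertheless, by Corollary (6.5), the forms $\operatorname{res}x^\gamma$ are dense, at a polynomial rate.

## References

[1] V. Bernik, D. Kleinbock and G. A. Margulis, Khintchine-type theorems on manifolds: the convergence case for standard and multiplicative versions, *Internat. Math. Res. Notices* (2001), 453–486.

[2] J. Bochnak, M. Coste and M.-F. Roy, *Real algebraic geometry*, Springer, 1998.

[3] P. Buterus, F. Götze, T. Hille and G. Margulis, Distribution of values of quadratic forms at integral points, *Invent. Math.* 227 (2022), 857–961.

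[4] A. Ghosh, A. Gorodnik and A. Nevo, Optimal density for values of generic polynomial maps, arXiv:1801.01027.

[5] F. Götze, Lattice point problems and values of quadratic forms, *Invent. Math.* 157 (2004), 195–226.

[6] J. Han, Distribution of values at tuples of integer vectors under symplectic forms, arXiv:2511.01184.

[7] D. Kleinbock and G. A. Margulis, Bounded orbits of nonquasiunipotent flows on homogeneous spaces, *Amer. Math. Soc. Transl.* (2) 171 (1996), 141–172.

[8] D. Kleinbock and G. A. Margulis, Flows on homogeneous spaces and Diophantine approximation on manifolds, *Ann. of Math.* 148 (1998), 339–360.

[9] Z. Lin, Polynomially effective equidistribution for certain unipotent subgroups in quotients of perfect Lie groups, arXiv:2511.15696.

[10] E. Lindenstrauss and A. Mohammadi, Polynomial effective density in quotients of $\mathbb H^3$ and $\mathbb H^2\times\mathbb H^2$, *Invent. Math.* 231 (2023), 1141–1237.

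[11] E. Lindenstrauss, A. Mohammadi, Z. Wang and L. Yang, Effective equidistribution in rank 2 homogeneous spaces and values of quadratic forms, arXiv:2503.21064.

[12] T. McAdam, Almost-primes in horospherical flows on the space of lattices, arXiv:1802.08764.

[13] M. Sato and T. Kimura, A classification of irreducible prehomogeneous vector spaces and their relative invariants, *Nagoya Math. J.* 65 (1977), 1–155.

[14] A. Strömbergsson, An effective Ratner equidistribution result for $\mathrm{SL}(2,\mathbb R)\ltimes\mathbb R^2$, *Duke Math. J.* 164 (2015), 843–902.

[15] D. Witte, A. Yukie and R. Zierau, Prehomogeneous vector spaces and ergodic theory II, *Trans. Amer. Math. Soc.* 352 (2000), 1687–1708.
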